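\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\begin{document}

\noindent{\bf Uniform approximation of subharmonic functions, and sine type functions for arbitrary indicators}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Throughout, $G$ is a simply connected domain, possibly the whole plane, $d(z)=\dist(z,\partial G)\le\infty$, and $U(z,s)=\{\zeta:|\zeta-z|<s\}$. We write $m$ for planar Lebesgue measure and $Z_f$ for the zero set of $f$. The relation $x\asymp y$ means that $x/y$ lies between two positive constants. Let $u$ be subharmonic in $G$, with Riesz measure $\mu=\Delta u/2\pi\ne0$. Put
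$$
\tau_t(z)=\sup\{s\le d(z):\mu(U(z,s))\le t\},\qquad \tau=\tau_1 .
$$
These functions, when finite, are Lipschitz with constant $1$.

Yulmukhametov \cite{Y1} proved that a subharmonic function of finite order in $\C$ differs from some $\log|f|$, $f$ entire, by $O(\log|z|)$ outside a small set. Lyubarskii and Malinnikova \cite{LM} found the sharp order of the mean error in the plane without growth restrictions. Chyzhykov \cite{Ch} showed that in the unit disk the mean error is bounded by an absolute constant. Problems of interpolation, sampling and expansion in exponential series call for more, namely for a bounded \emph{pointwise} error.

\medskip\noindent{\bf Definition 1.} An analytic function $f$ in $G$ is \emph{of sine type for $u$} if its zeros are simple, $|a-a'|\ge c\,\tau(a)$ for distinct $a,a'\in Z_f$ and some $c>0$, and
\begin{equation}\label{sine}
|f(z)|\asymp e^{u(z)}\min\Bigl\{1,\frac{\dist(z,Z_f)}{\tau(z)}\Bigr\},\qquad z\in G .
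\end{equation}

The classical case is $u(re^{i\theta})=r^\rho h(\theta)$, where $h$ is an indicator, that is, a $\rho$-trigonometrically convex function. For $\rho=1$ these are the support functions of convex compact sets. Sine type functions for polygons go back to Levin and Lyubarskii \cite{LL}, and for smooth, strictly curved sets to Lyubarskii and Sodin \cite{LS}. Functions of $\Re z$ are studied in \cite{BPY}.

The general results assume that $\mu$ is regularly distributed. In \cite[Theorem $3'$]{LM} and \cite[Theorem 3]{Ch} it has to split into pieces of equal integer mass and slowly varying size. Another result of this kind is the following.

\begin{known}[\cite{MMO}]\label{tA}
Let $G=\C$, and let $\mu(U(z,2s))\le K\mu(U(z,s))$ for all $z\in\C$ and $s>0$. Then there is a function of sine type for $u$.
\end{known}

For an arbitrary convex set such assumptions fail, since $h''+h$ may be a very irregular measure. In this generality Yulmukhametov \cite{Y2} constructed an entire function with $|f|\le e^u$ and
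$$
\log|f'(a)|\ge u(a)-\log\tau(a)+O\bigl(\log^{4/5}\tau(a)\,\log\log\tau(a)\bigr),\qquad a\in Z_f .
$$
Can the remainder always be made bounded? As far as we know, this question has remained open. The answer is affirmative, for every order.

\begin{theorem}\label{t1}
Let $\rho>0$, and let $u(re^{i\theta})=r^\rho h(\theta)$ be subharmonic and not harmonic in $\C$. Then there is an entire function of sine type for $u$. The constants depend only on $\rho$.
\end{theorem}

\begin{corollary}
Let $u$ be the support function of a convex compact set with more than one point. There is an entire function $f$ satisfying \eqref{sine} with absolute constants. In particular, $|f|\le Ce^u$, and $|f'(a)|\asymp e^{u(a)}/\tau(a)$ at every zero $a$.
\end{corollary}

Theorem \ref{t1} follows from our main result, in which regularity of $\mu$ is replaced by connectedness. For $\Lambda,B>1$ let $E(\Lambda,B)$ be the union of the noncompact components of the set
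$$
\{\zeta\in G:\tau_B(\zeta)\ge\Lambda\tau(\zeta)\}.
$$
At points of this set, the disk of unit mass can be enlarged $\Lambda$ times within $G$ without its mass exceeding $B$.

\begin{theorem}\label{t2}
Let $u$ be subharmonic in $G$. Suppose that
\begin{itemize}
\item[\rm(a)] for every $t>1$ there is $A(t)<\infty$ such that
$$\int_0^{\tau_t(z)}\frac{\mu(U(z,s))}{s}\,ds\le A(t),\qquad z\in G;$$
\item[\rm(b)] for every $\Lambda>1$ there is $B=B(\Lambda)>1$ such that
$$\dist\bigl(z,E(\Lambda,B)\cup\partial G\bigr)\le B\tau(z),\qquad z\in G.$$
\end{itemize}
Then there are functions $f$ and $f^*$ of sine type for $u$ such that
\begin{equation}\label{two}
|f(z)|+|f^*(z)|\asymp e^{u(z)},\qquad z\in G.
\end{equation}
The constants depend only on the functions $A(\cdot)$ and $B(\cdot)$.
\end{theorem}

Condition (a) is a form of the local regularity used in \cite{LM,Ch}. Condition (b) asks for doubling only along a connected network that leads to the boundary. The growth of $u$ is not restricted, and \eqref{two} has no exceptional set.

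\begin{theorem}\label{t3}
Let $G=\C$. Conditions {\rm(a)} and {\rm(b)} hold in each of the following cases.
\begin{itemize}
\item[\rm1)] $d\mu=P(r)r^{-1}dr\,d\sigma(\theta)$, where $\sigma$ is any finite measure on the circle, $P>0$, and for some $0<\alpha\le\gamma$
$$K^{-1}t^\alpha\le P(tr)/P(r)\le Kt^\gamma,\qquad r>0,\ t\ge1.$$
\item[\rm2)] $u$ is any convex nonlinear function of $\Re z$.
\item[\rm3)] $\supp\mu$ has no bounded component, and $\mu(U(z,2s))\le K\mu(U(z,s))$ for $z\in\supp\mu$, $s>0$.
\end{itemize}
The functions $A(\cdot)$, $B(\cdot)$ depend only on $K,\alpha,\gamma$.
\end{theorem}

Case 3) extends Theorem \ref{tA}. The assumption on the components cannot be removed from it, so (b) cannot be removed from Theorem \ref{t2}.

\begin{theorem}\label{t4}
There is a subharmonic function $u$ in $\C$ which satisfies {\rm(a)}, with $\mu(U(z,s))\asymp s^{\log2/\log3}$ for $z\in\supp\mu$, $s>0$, and which has no function of sine type.
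\end{theorem}

\noindent{\it Remark 1.1.} Conditions (a) and (b) survive when $\mu$ is multiplied by a function bounded above and away from zero. The example $|z|^2+\frac12\log|z|$ shows that (a) cannot be omitted.

\smallskip\noindent{\it Remark 1.2.} In the unit disk, both conditions hold if $\int_0^{(1-|z|)/2}\mu(U(z,s))s^{-1}ds$ is bounded, since then $\tau(z)\asymp1-|z|$. This scale is excluded by the integral condition in \cite[Theorem 3]{Ch}.

\smallskip\noindent{\it Remark 1.3.} We do not claim that (b) is necessary. We do not know whether every convex function of two real variables has a function of sine type.

\smallskip
The usual method fixes a partition of $\mu$, replaces each piece by point masses, and adds up the errors. This sum need not be bounded when pieces of very different sizes occur together. Here the density of zeros responds to the error instead. It increases where $\log|f|-u$ is large and decreases where it is small. Connectedness lets the zeros follow this density continuously, and Schauder's theorem gives a consistent configuration. Two ingredients are classical: spacing zeros along curves by equal increments of mass (see \cite[Ch.~10]{Hay}), and testing a configuration of least energy by changing one charge, as is done for Fekete points. The obstruction in Theorem \ref{t4} is the one discovered by Widom \cite{Wi}.

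\section{Proof of Theorem \ref{t2}}

\subsection*{2.1. Preliminaries}

We use two large absolute constants $p$ and $M$. The first is fixed in 2.4, and the second is chosen in terms of $p$ below. In this section $c,C,C_1,\dots$ are absolute constants that do not depend on $p$ or $M$. Other dependence is shown in brackets.

By (a), the measure $\mu$ has no atoms, and it is infinite if $G=\C$. Hence $0<\tau_t<\infty$. Since $\mu(U(z,s))>1$ for $\tau(z)<s<\tau_t(z)$, condition (a) also gives
\begin{equation}\label{tau}
\tau\le\tau_t\le e^{A(t)}\tau .
\end{equation}
Set $\Lambda=2000e^{A(M)}$, $B=B(\Lambda)$, $E=E(\Lambda,B)$ and $b=\tau_B/1000$. Then $b\asymp\tau$, and
\begin{gather}
|b(z)-b(w)|\le|z-w|/1000,\qquad b\le d/1000,\label{lip}\\
\mu(U(z,1000b(z)))\le B\quad(z\in G),\qquad \mu(U(\zeta,b(\zeta)))>M\quad(\zeta\in E).\label{mass}
\end{gather}
The last inequality holds because $b\ge2\tau_M$ on $E$.

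Tile $G$ by the maximal closed dyadic squares $Q\subset G$ with $\diam Q\le\min_Qb$. The tiling is locally finite, and $\diam Q\le b\le3\diam Q$ on $Q$. Let $\frac12Q$ be the concentric square of half the size.

\begin{lemma}\label{l1}
There is a set $\Gamma$, closed in $G$, with the following properties.
\begin{itemize}
\item[\rm i)] $\Gamma$ is a locally finite disjoint union of simple polygonal lines. Both ends of each line leave every compact subset of $G$.
\item[\rm ii)] The length of $\Gamma\cap U(z,2b(z))$ is at most $Cb(z)$.
\item[\rm iii)] Points $\zeta,\zeta'\in\Gamma$ with $|\zeta-\zeta'|<cb(\zeta)$ are joined by an arc of $\Gamma$ of length at most $2|\zeta-\zeta'|$.
\item[\rm iv)] $\dist(\zeta,E)<2b(\zeta)$ on $\Gamma$, and $\dist(\zeta,\Gamma)\le b(\zeta)$ on $E$.
\end{itemize}
There is also a second such set $\Gamma^*$, for which $|z-w|\ge cb(z)$ whenever $z,w$ belong to different sets among $\Gamma$, $\Gamma^*$, $\bigcup\frac12Q$.
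\end{lemma}

\begin{proof}
By \eqref{lip}, the squares meeting $U(z,10b(z))$ have at most two side lengths, $l$ and $2l$, where $l\asymp b(z)$. The corners of the squares cut their sides into segments, which we call edges. The boundaries of the squares that meet $E$ form a graph. Each of its components is infinite, because each component of $E$ is noncompact. Choose a spanning tree in each component, and let $F$ be the resulting forest.

Replace every edge $e$ of $F$ by the rectangle of points within distance $|e|/16$ of $e$ in the maximum norm. Let $S$ be the union of these rectangles. Disjoint edges give disjoint rectangles, and the rectangles at a common vertex form a strictly star-shaped set. Thus $S$ deformation retracts onto $F$, and $\Gamma=G\cap\partial S$ is a one-dimensional manifold. A Jordan curve in $\Gamma$ would either bound a component of $S$ or surround a point outside $S$. The first is impossible because the trees are infinite, and the second because they are simply connected. This proves i).

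Inside $U(z,5b(z))$ the manifold $\Gamma$ consists of edges of a square lattice of mesh $l/16$. This gives ii) and iii). Each point of $\Gamma$ is within $\frac1{16}\diam Q$ of a square $Q$ that meets $E$. Conversely, such a square has its corners in $S$ and its center outside $S$, so it meets $\Gamma$. This gives iv). For $\Gamma^*$, use the same forest with $|e|/64$ in place of $|e|/16$.
\end{proof}

The set $\Gamma$ is empty if $E$ is. Let $d\lambda=|d\zeta|/b(\zeta)$ on $\Gamma$. By i) and \eqref{lip}, each half of each line has infinite $\lambda$-measure.

We spread a unit charge at $a\in G$ with the density
$$
\beta_a(z)=\frac{3}{\pi b(a)^2}\Bigl(1-\frac{|z-a|}{b(a)}\Bigr)^+ ,
$$
and write $\widehat\phi(a)=\int\phi\beta_a\,dm$. As a function of $a$, the value $\beta_a(z)$ vanishes outside $U(z,2b(z))$ and has Lipschitz constant at most $Cb(z)^{-3}$. The function $k_a(z)=\int\log|z-w|\beta_a(w)\,dm(w)-\log|z-a|$ satisfies
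\begin{equation}\label{ka}
\frac{\Delta k_a}{2\pi}=\beta_a-\delta_a,\qquad
0\le k_a(z)\le\log^+\frac{b(a)}{|z-a|}\le k_a(z)+C .
\end{equation}
Define $\beta'_a$ and $k'_a$ in the same way with $10b(a)$ in place of $b(a)$, and put
$$
\widetilde u=u+\int k'_\zeta\,d\mu(\zeta),\qquad
\widetilde\mu=\int\beta'_\zeta\,d\mu(\zeta),\qquad
V=\int_\Gamma\beta_\zeta\,d\lambda(\zeta).
$$
By \eqref{mass} and ii), $\widetilde\mu\le CBb^{-2}$ and $V\le Cb^{-2}$. The local Riesz representation shows that $\widetilde u$ is continuous and that $\Delta\widetilde u=2\pi\widetilde\mu$. By (a),
\begin{equation}\label{ut}
0\le\widetilde u-u\le A(B).
\end{equation}

If $V(z)>0$, then by iv) the disk $U(z,5b(z))$ contains $U(\zeta,b(\zeta))$ for some $\zeta\in E$. So \eqref{mass} gives $\widetilde\mu(z)\ge cMb(z)^{-2}$. We choose $M=Cp$ so large that $\widetilde\mu\ge pV$ in $G$.

Place a regular grid of $N^2$ points in each $\frac12Q$, and let $X$ be the set of all these points. Then $\sum_{a\in X}\beta_a\asymp N^2b^{-2}$. Therefore, for a suitable $N=N(B)$,
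\begin{equation}\label{split}
\widetilde\mu=pV+q\sum_{a\in X}\beta_a,\qquad\text{where }0\le q(z)\le1 .
\end{equation}

Our aim is to find a set $Z\subset X\cup\Gamma$ and a function $W$ with
\begin{equation}\label{goal}
\frac{\Delta W}{2\pi}=\sum_{a\in Z}\beta_a-\widetilde\mu,\qquad |W|\le C(B),\qquad |a-a'|\ge c(B)b(a)
\end{equation}
for distinct $a,a'\in Z$. We first obtain the equation on a given compact set $K\subset G$, with constants independent of $K$.

\subsection*{2.2. An auxiliary equation}

Let $X'$ be the finite set of $a\in X$ for which $\supp\beta_a$ meets $K$. Put $R(a)=2000Bb(a)$. Choose a compact set $\Gamma'\subset\Gamma$ containing
\begin{itemize}
\item $\Gamma\cap U(z,20b(z))$ for every $z\in K$;
\item $\Gamma\cap\overline{U(a,2R(a))}$ for every $a\in X'$ with $d(a)>3R(a)$.
\end{itemize}
Let $\Sigma\subset G$ be a compact set containing $K$ and the supports of $\beta_a$, $a\in X'\cup\Gamma'$. Let $G'\Subset G$ be a smoothly bounded domain containing the disks $U(z,50b(z))$, $z\in\Sigma$.

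For a small $\kappa\in(0,1)$, consider on the real Sobolev space $H^1_0(G')$ the forms
$$
\mathcal D(\phi)=\frac1{2\pi}\int|\nabla\phi|^2dm,\qquad
\mathcal E(\phi)=\mathcal D(\phi)+\kappa\int_{\Gamma'}\widehat\phi^{\,2}\,d\lambda .
$$
Functions are extended by zero outside $G'$. For a bounded function $g$ vanishing outside $\Sigma$, let $W=Tg$ be the unique element with $\mathcal E(W,\phi)=\int g\phi\,dm$ for all $\phi$. The operator $T$ is linear, symmetric and nonnegative, and
\begin{equation}\label{aux}
\frac{\Delta W}{2\pi}=\kappa\int_{\Gamma'}\widehat W(\zeta)\beta_\zeta\,d\lambda(\zeta)-g\qquad\text{in }G'.
\end{equation}
Thus $W$ is continuous on $\overline{G'}$, harmonic in $G'\setminus\Sigma$, and zero on $\partial G'$. Write $\|W\|=\max|W|$. By the strong maximum principle,
\begin{itemize}
\item[$(*)$] if $\max W>0$, then $W$ cannot be subharmonic near every point where this maximum is attained.
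\end{itemize}

In the next two lemmas $\kappa$ is smaller than a suitable absolute constant.

\begin{lemma}\label{l2}
Let $|g|\le Lb^{-2}$ and $W=Tg$. If $z_0\in\Sigma$ and $W(z_0)=\|W\|$, then
$$\widehat W(a)\ge\tfrac34\|W\|-C_1L,\qquad a\in U(z_0,20b(z_0)).$$
\end{lemma}

\begin{proof}
In $U(z_0,50b(z_0))$ we have $|\Delta W|\le C(\kappa\|W\|+L)b(z_0)^{-2}$. So in this disk $W$ differs from a harmonic function $H$ by at most $\eta=C(\kappa\|W\|+L)$. The harmonic function $\|W\|+\eta-H$ is nonnegative, and is at most $2\eta$ at $z_0$. Harnack's inequality gives $W\ge\|W\|-6\eta$ in $U(z_0,25b(z_0))$. For small $\kappa$ this proves the claim.
\end{proof}

Let $K_0=\{z\in K:\dist(z,\Gamma)\le2b(z)\}$.

\begin{lemma}\label{l3}
If $|g|\le Lb^{-2}$ and $g$ vanishes outside $K_0$, then $\kappa\|Tg\|\le C_2L$.
\end{lemma}

\begin{proof}
Let $W=Tg$. Changing the sign if necessary, we may assume that $\|W\|=\max W>4C_1L$. By Lemma \ref{l2}, $\widehat W\ge\|W\|/2$ in $U(z_0,20b(z_0))$ for every maximum point $z_0\in\Sigma$. Hence \eqref{aux} shows that $W$ is subharmonic near every maximum point outside $K_0$. By $(*)$, there is a maximum point $z_0\in K_0$.

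Put $\chi(z)=\log^+(10b(z_0)/|z-z_0|)$. Jensen's formula gives
$$
0\ge\frac1{2\pi}\int\chi\,\Delta W\,dm=\kappa\int_{\Gamma'}\widehat W\widehat\chi\,d\lambda-\int\chi g\,dm .
$$
The function $\widehat\chi\ge0$ vanishes outside $U(z_0,20b(z_0))$ and is at least $\log2$ in $U(z_0,3b(z_0))$. The set $\Gamma$ comes within $2b(z_0)$ of $z_0$, and by i) it leaves the latter disk. So that disk has $\lambda$-measure at least $1/2$. Therefore
$$\tfrac14(\log2)\,\kappa\|W\|\le\int\chi|g|\,dm\le CL.$$
\end{proof}

\subsection*{2.3. The zeros outside the curves}

For $a\in X'$ put
$$e_a=\int\beta_a\,T\beta_a\,dm=\sup_{\phi\ne0}\frac{\widehat\phi(a)^2}{\mathcal E(\phi)}.$$

\begin{lemma}\label{l4}
$e_a\le2/\kappa+C(B)$.
\end{lemma}

\begin{proof}
Write $R=R(a)$. Suppose first that $d(a)\le3R$. By Koebe's theorems, the Green function of $G$, and hence that of $G'$, is at most $\log^+(d(w)/|z-w|)+C$. So the Green energy of $\beta_a$ in $G'$ is at most $C(B)$, and $\widehat\phi(a)^2\le C(B)\mathcal D(\phi)$.

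Now let $d(a)>3R$. By (b), $\dist(a,E)\le R/2$. By iv) and i), some arc of $\Gamma'$ joins $U(a,R)$ to the circle $|z-a|=2R$. For $R\le s\le2R$ let $\zeta(s)$ be its first point with $|\zeta(s)-a|=s$. Let $\omega$ be the image of the probability measure $ds/R$ under this map. Then $d\omega\le|d\zeta|/R\le d\lambda$, since $b\le R$ on the arc.

The probability densities $\beta_a$ and $\psi=\int\beta_\zeta\,d\omega(\zeta)$ are supported in $U(a,3R)$, where the kernel $\log(6R/|z-w|)$ is positive. For this kernel the energy of $\beta_a$ is at most $C(B)$. The kernel is superharmonic in each variable, and $|\zeta(s)-\zeta(s')|\ge|s-s'|$. So the energy of $\psi$ is at most
$$
\frac1{R^2}\int_R^{2R}\!\!\int_R^{2R}\log\frac{6R}{|s-s'|}\,ds\,ds'=C .
$$
Thus $\beta_a-\psi$ has total mass zero and logarithmic energy at most $C(B)$. It follows that
$$
\Bigl|\widehat\phi(a)-\int\widehat\phi\,d\omega\Bigr|^2\le C(B)\mathcal D(\phi).
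$$
Hence $\widehat\phi(a)^2\le C(B)\mathcal D(\phi)+2\int_{\Gamma'}\widehat\phi^{\,2}d\lambda$, as required.
\end{proof}

\begin{lemma}\label{l5}
If $\kappa=\kappa(B)$ is small enough, there is a set $Z_1\subset X'$ such that
$$
g_1=q\sum_{a\in X'}\beta_a-\sum_{a\in Z_1}\beta_a\qquad\text{satisfies}\qquad\kappa\|Tg_1\|\le2 .
$$
\end{lemma}

\begin{proof}
Choose $Z_1$ to minimize $\int g_1Tg_1\,dm$ among the subsets of $X'$, and put $W=Tg_1$. Adding or removing one point does not decrease this quantity. Therefore
\begin{equation}\label{opt}
\widehat W(a)\le e_a/2\quad(a\in X'\setminus Z_1),\qquad
\widehat W(a)\ge-e_a/2\quad(a\in Z_1).
\end{equation}
We have $|g_1|\le Lb^{-2}$ with $L=CN^2$. We claim that
\begin{equation}\label{claim}
\tfrac34\|W\|-C_1L\le\tfrac12\max_{a\in X'}e_a .
\end{equation}

Suppose not, and let $\|W\|=\max W$. Take any maximum point $z_0\in\Sigma$. By Lemma \ref{l2} and \eqref{opt}, $\widehat W>0$ in $U(z_0,20b(z_0))$, and all points of $X'$ in this disk belong to $Z_1$. Since $q\le1$, we get $g_1\le0$ near $z_0$. By \eqref{aux}, $W$ is subharmonic near $z_0$. This contradicts $(*)$.

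If $\|W\|=\max(-W)$, apply Lemma \ref{l2} to $-W$. Now $\widehat W<0$ in the corresponding disk, and the disk contains no point of $Z_1$. So $g_1\ge0$ and $-W$ is subharmonic near $z_0$, again contradicting $(*)$.

This proves \eqref{claim}. Together with Lemma \ref{l4} it gives $\kappa\|W\|\le\frac43+\kappa C(B)$.
\end{proof}

We fix such a $\kappa$.

\subsection*{2.4. The zeros on the curves}

The set $\Gamma''=\{\zeta\in\Gamma:\dist(\zeta,G')\le b(\zeta)\}$ is compact. Let $\mathcal H$ be the set of continuous real functions $h$ on $\Gamma$ that vanish outside $\Gamma''$ and satisfy $|h|\le p/2$. It is convex and closed in the uniform norm.

On each line of $\Gamma$ fix an orientation and a base point $\zeta_0$. For $h\in\mathcal H$, the function
$$
x_h(\zeta)=\int_{\zeta_0}^{\zeta}(p+h)\,d\lambda
$$
maps this line homeomorphically onto $\R$. Let $Z_2(h)=\{\zeta\in\Gamma:x_h(\zeta)\in\Z\}$. An arc between two points of $Z_2(h)$ has $\lambda$-measure at least $2/(3p)$. So, by iii),
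\begin{equation}\label{sep}
|a-a'|\ge cb(a)/p\qquad\text{for distinct }a,a'\in Z_2(h).
\end{equation}
Define
$$
g_h=\mathbf 1_K\Bigl(\int_\Gamma\beta_\zeta\,(p+h(\zeta))\,d\lambda(\zeta)-\sum_{a\in Z_2(h)}\beta_a\Bigr).
$$
This function vanishes outside $K_0$.

For a continuous compactly supported function $\varphi$ on $\R$, the quantity $|\int\varphi\,dx-\sum_{j\in\Z}\varphi(j)|$ does not exceed the total variation of $\varphi$. Apply this on each line to $\zeta\mapsto\beta_\zeta(z)$, in the coordinate $x_h$. By ii),
$$
|g_h|\le C_3b^{-2}.
$$
The constant does not depend on $p$, because variation does not depend on the parametrization. We now fix $p=4+2C_2C_3$.

Put $W_h=T(g_1+g_h)$ and $\Phi(h)=\kappa\widehat{W_h}|_\Gamma$. By Lemmas \ref{l3} and \ref{l5},
$$\kappa\|W_h\|\le2+C_2C_3=p/2.$$
So $\Phi$ maps $\mathcal H$ into itself. Its image is equicontinuous, since $\beta_\zeta$ is Lipschitz in $\zeta$, and is therefore relatively compact.

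The map $\Phi$ is also continuous. Indeed, $|x_h-x_{h'}|\le\lambda(\Gamma'')\|h-h'\|$ and $p+h\ge p/2$. Hence each point of $Z_2(h)$ moves continuously with $h$. Only finitely many of these points affect $g_h$, so $g_h$ is continuous in $h$ in the uniform norm. It remains to apply Lemma \ref{l3} to $g_h-g_{h'}$.

By Schauder's theorem, $\Phi(h)=h$ for some $h\in\mathcal H$. Let $W=W_h$ and $Z=Z_1\cup Z_2(h)$. On $K$, equations \eqref{aux} and \eqref{split} give
$$
\frac{\Delta W}{2\pi}=\int_\Gamma h(\zeta)\beta_\zeta\,d\lambda(\zeta)-g_1-g_h
=\sum_{a\in Z}\beta_a-pV-q\sum_{a\in X}\beta_a=\sum_{a\in Z}\beta_a-\widetilde\mu .
$$
Also $\|W\|\le p/(2\kappa)=C(B)$. The separation required in \eqref{goal} follows from \eqref{sep}, the definition of $X$ and Lemma \ref{l1}.

\subsection*{2.5. Completion of the proof}

Let $K$ exhaust $G$. Along a subsequence, the uniformly separated sets $Z$ converge locally, and the functions $W$ converge weak-$*$ in $L^\infty(G)$. The limits satisfy \eqref{goal} in all of $G$, and $Z\subset X\cup\Gamma$. Since $\Delta W$ is locally bounded, we may take $W$ continuous.

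By \eqref{ka} and \eqref{goal}, the function $\widetilde u+W-\sum_{a\in Z}k_a$ has Riesz measure $\sum_{a\in Z}\delta_a$. As $G$ is simply connected, it equals $\log|f|$ for an analytic function $f$ with simple zeros and $Z_f=Z$.

At each point $z$, the separation of $Z$ leaves a bounded number of nonzero terms $k_a(z)$. All of them are bounded, except possibly the term of a nearest zero. Since $b\asymp\tau$,
$$
\sum_{a\in Z}k_a(z)=\log^+\frac{\tau(z)}{\dist(z,Z)}+O(1).
$$
Together with \eqref{ut}, this proves \eqref{sine}.

To obtain $f^*$, repeat the construction with $\Gamma^*$ and with grids in the squares $\frac12Q$ shifted by half a mesh. Then $\dist(z,Z_f)+\dist(z,Z_{f^*})\ge c(B)b(z)$ in $G$, and \eqref{two} follows. \qed

\section{Applications}

In this section $G=\C$. We first show that every measure has many points where it is doubling at all small scales.

\begin{lemma}\label{l6}
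There is an absolute constant $D_0$ with the following property. If $\mu$ is locally finite and $\mu(U(z,r))>0$, then there are $\zeta\in U(z,18r)$ and $0<s\le3r$ such that $\mu(U(\zeta,s))\ge\mu(U(z,r))$ and
$$
\mu(U(\zeta,2t))\le D_0\,\mu(U(\zeta,t)),\qquad0<t\le s .
$$
\end{lemma}

\begin{proof}
Fix $n$ such that every disk of radius $r$ can be covered by $n$ disks of radius $r/64$ centered in it. Call $U(w,r)$ \emph{good} if $0<\mu(U(w,8r))\le2n\mu(U(w,r))$.

If a disk $U(w,r)$ of positive mass is not good, then some disk of radius $r/2$ centered in $U(w,8r)$ has more than twice its mass. Repeat this step while it is possible. All the disks stay in $U(w,17r)$, so the process stops. It yields a good disk with center in $U(w,16r)$, radius at most $r$, and mass at least $\mu(U(w,r))$.

Let $U_0=U(z_0,r_0)$ be obtained in this way from $U(z,r)$. Given a good disk $U_j=U(z_j,r_j)$, choose a disk of radius $r_j/64$, centered in $U_j$, with mass at least $\mu(U_j)/n$. Let $U_{j+1}$ be the good disk obtained from it. Then
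$$
r_{j+1}\le r_j/64,\qquad|z_{j+1}-z_j|\le\tfrac54r_j,\qquad\mu(U_{j+1})\ge\mu(U_j)/n .
$$
So $z_j\to\zeta$, and $|\zeta-z_j|<2r_j$. Put $s=3r_0$. For $3r_{j+1}\le t\le3r_j$,
$$
\mu(U(\zeta,2t))\le\mu(U(z_j,8r_j))\le2n^2\mu(U_{j+1})\le2n^2\mu(U(\zeta,t)).
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Constants may depend on $K,\alpha,\gamma$. We first show that for some $H>1$
\begin{equation}\label{rev}
\mu(U(z,Hr))\ge2\mu(U(z,r)),\qquad z\in\C,\ r>0 .
\end{equation}
In case 3), suppose that $U(z,r)$ meets $\supp\mu$. Then there is $\zeta\in\supp\mu$ with $|\zeta-z|=2r$. The disk $U(\zeta,r)$ is disjoint from $U(z,r)$, and $U(z,r)\subset U(\zeta,4r)$. Hence $\mu(U(z,3r))\ge(1+K^{-2})\mu(U(z,r))$, and iteration gives \eqref{rev}.

This applies to length on a line. It also applies to the measure $P(r)r^{-1}dr$ on a ray, because the mass of an interval of radius $s$ about $x\ge0$ is comparable to $sP(x+s)/(x+s)$. Inequality \eqref{rev} is preserved by integration of measures, so it holds in cases 1) and 2) too. It implies (a) with $A(t)=2t\log H$.

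We turn to (b). Given $\Lambda$, fix an integer $k$ with $2^k\ge\Lambda$. Suppose that for some $D>1$ and $s>0$ a point $w$ satisfies
\begin{equation}\label{dp}
\mu(U(w,s))>D^k,\qquad\mu(U(w,2t))\le D\mu(U(w,t))\quad(0<t\le s).
\end{equation}
Induction gives $\mu(U(w,2^j\tau(w)))\le D^j$ for $0\le j\le k$, since at each step the radius is less than $s$. Thus $\tau_B(w)\ge\Lambda\tau(w)$ for every $B\ge D^k$. It is therefore enough to find, within distance $C(\Lambda)\tau(z)$ of any $z$, an unbounded connected set of points satisfying \eqref{dp} with one $D$ independent of $\Lambda$.

In case 3), take a component of $\supp\mu$ that meets $\overline{U(z,\tau(z))}$.

In the other cases, \eqref{tau} gives a disk $U(z,r)$ with $r\le C(\Lambda)\tau(z)$ and mass greater than $D^{k+1}$. In case 2), take $D=D_0$ and apply Lemma \ref{l6} to this disk. The measure is invariant under vertical translations, so \eqref{dp} holds on the vertical line through $\zeta$.

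In case 1), we may assume that $|z|\ge40r$. Otherwise $\mu(U(0,41r))>D^{k+1}$. For $R\ge41r$, the annulus $R\le|w|<2R$ then has mass at least $c(R/r)^\alpha D^{k+1}$. If $R/r$ is a large constant, some disk of radius $R/40$ centered in the annulus has mass greater than $D^{k+1}$, and we use that disk instead.

Lemma \ref{l6} now gives $\zeta$ and $s$ with $2s\le|\zeta|/2$. For Borel sets $F\subset U(\zeta,2s)$ and $x\ge1$,
$$
\mu(xF)\asymp\frac{P(x|\zeta|)}{P(|\zeta|)}\,\mu(F),\qquad\frac{P(x|\zeta|)}{P(|\zeta|)}\ge\frac1K .
$$
Hence, if $D=D(K,\alpha,\gamma)$ is large enough, every point $w=x\zeta$, $x\ge1$, satisfies \eqref{dp} with $xs$ in place of $s$. These points form the required set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The Riesz measure of $r^\rho h(\theta)$ is $r^{\rho-1}dr\,d\sigma(\theta)$, where $\sigma=(h''+\rho^2h)/2\pi$. This is case 1) of Theorem \ref{t3} with $K=1$ and $\alpha=\gamma=\rho$. Apply Theorem \ref{t2}. The corollary is the case $\rho=1$.
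\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $\mathcal C_0$ be the ternary Cantor set and $\mathcal C=\bigcup_{n\ge0}3^n\mathcal C_0$. Let $\mu$ give mass $2^k/3$ to each interval $I$ of length $3^k$, $k\in\Z$, in the construction of $\mathcal C$. Let $u$ have Riesz measure $\mu$. Then $\mu(U(z,s))\asymp s^{\log2/\log3}$ for $z\in\mathcal C$. This gives \eqref{rev}, and hence (a).

Suppose that $f$ is of sine type for $u$. Constants may now depend on $f$. The function $v=|f|^2e^{-2u}$ is bounded and subharmonic in $\Omega=\C\setminus\mathcal C$. Locally $v=|F|^2$ with $F$ analytic.

Take an interval $I$ with $|I|\ge1$ and center $x_I$, and let
$$A_I=\{z:0.8|I|<|z-x_I|<1.2|I|\}.$$
This annulus separates $I$ from the rest of $\mathcal C$. Continuation around it multiplies $F$ by $e^{\pm2\pi i/3}$. So $F$ expands there in the powers $(z-x_I)^{j\pm1/3}$, $j\in\Z$. Parseval's identity gives
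$$
\int_{A_I}\Delta v\,dm=4\int_{A_I}|F'|^2dm\ge c|I|^{-2}\int_{A_I}v\,dm\ge c'>0 .
$$
The last step uses \eqref{sine}, the separation of the zeros, and the relation $\tau\asymp|I|$ on $A_I$.

Let $g$ be the Green function and $\omega$ the harmonic measure of $\Omega$. For $\zeta\in A_I$ we have $g(z,\zeta)\ge c$ on the circle $|z-x_I|=1.3|I|$. By the maximum principle, $g(z,\zeta)\ge c\,\omega(z,I)$ outside this circle.

Put $z_n=3^{n+1}i$. The annuli $A_I$ have bounded overlap, so the Riesz representation gives
$$
\sup v\ge\frac1{2\pi}\int_\Omega g(z_n,\zeta)\,\Delta v(\zeta)\,dm(\zeta)
\ge c\sum_{k=0}^n\ \sum_{\substack{I\subset[0,3^n]\\|I|=3^k}}\omega(z_n,I)
=c\,(n+1)\,\omega(3i,[0,1]).
$$
The equality uses $3\mathcal C=\mathcal C$. Since $\mathcal C_0$ has positive capacity, the right-hand side tends to infinity with $n$. This is a contradiction.
\end{proof}

\end{document}
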